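# Misaligned Supersymmetry as a Pairing: Universal Bounds on Boson/Fermion Splittings in Closed String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in every tachyon-free heterotic or type II vacuum with $D>2$ noncompact dimensions, the physical bosons and fermions can be paired one-to-one with a universally bounded splitting in $M^2$. The bound holds at all mass levels, requires no rationality of the worldsheet theory, and is independent of the compactification. At high levels it approaches $4/\alpha'$ faster than any power, and an example shows that this constant cannot be lowered below $3/\alpha'$. The proof rests on a finite-energy version of Dienes's misaligned supersymmetry that is uniform over all such vacua. We also obtain explicit upper bounds on the mass of the lightest fermion.

## 1 Introduction: Background and Summary of Results

Supersymmetry gives every boson a fermionic partner of equal mass. Dienes [1] discovered that a closed string without supersymmetry retains a trace of this structure, provided that it is modular invariant and has no physical tachyons. He called it misaligned supersymmetry. Our purpose is to show that the partners themselves survive, and to bound how far apart they can be.

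### 1.1 Motivation: Three Questions

#### 1.1.1 Does the cancellation pair actual states?

The theorem of [1] concerns partition functions built from finitely many characters. The degeneracies in each sector are replaced by their smooth asymptotic expansions, and these functions are summed over sectors. The sum $\langle a_{nn}\rangle$ grows as $e^{C_{\rm eff}\sqrt n}$, with $C_{\rm eff}$ smaller than the Hagedorn exponent $C_{\rm tot}$.

Dienes conjectured that $C_{\rm eff}=0$. For a refined average, Cribiori, Parameswaran, Tonioni and Wrase proved this in a class of models [2]. Angelantonj, Florakis and Leone then proved it for rational closed-string vacua in general, together with a converse [3]. This is the strongest form of the theorem known to us. It remains a statement about interpolating functions, and it assigns no partner to any state.

#### 1.1.2 Is rationality needed?

At a generic point of moduli space there is no finite set of characters to average over. The Kutasov–Seiberg sum rule and its refinements [4] do not use characters, but they constrain regulated sums over the entire spectrum. Tauberian methods [5] count the states of a general conformal field theory in finite energy windows. Pal and Sun [6] used them to show that the sectors of a finite symmetry are asymptotically populated in fixed proportions.

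#### 1.1.3 How large can the splitting be?

The results just described are asymptotic statements about one fixed theory. The energy at which they set in depends on the light spectrum, and modular invariance places no general bound on the number of light states [7]. They therefore leave open whether some sequence of stable vacua could drive bosons and fermions arbitrarily far apart.

### 1.2 Overview of the Results

By a *vacuum* we mean a critical heterotic or type II string with $3\le D\le10$ noncompact dimensions, whose internal superconformal theory is unitary and has discrete spectrum. It need not be rational. We measure tree-level masses by $n=\alpha'M^2/4$. A constant is called *universal* if it is the same for all vacua.

List the levels of the physical bosons, with multiplicity, as $n^B_1\le n^B_2\le\cdots$, and those of the fermions as $n^F_1\le n^F_2\le\cdots$.

**Main theorem.** *For every $A>0$ there is a universal constant $C_A$ such that, in every tachyon-free vacuum and for every $i\ge1$,*

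$$
|n^B_i-n^F_i|\;\le\;1+\frac{C_A}{\big(1+\min(n_i^B,n_i^F)\big)^{A}} . \tag{1.1}
$$

Let $Q$ exchange the $i$-th boson with the $i$-th fermion. Then $M^2$ differs from the exactly Bose–Fermi degenerate operator $\frac12(M^2+QM^2Q)$ by an operator of universally bounded norm. The pairing is not a rigid shift of one tower against the other, which [1] excludes. States of a single level may have partners at several levels.

The main step is a uniform version of the inequality $C_{\rm eff}<C_{\rm tot}$. Let $a_{mn}$ be the net number of states with right- and left-moving energies $m$ and $n$, and set

$$
\langle a\rangle_x=x^{-2/3}\sum_{m,n}a_{mn}\,e^{-\pi[(m-x)^2+(n-x)^2]/x^{2/3}} .
$$

In a rational theory this is the sector average of [1], with each chiral envelope replaced by a Gaussian mean of the true degeneracies. Let $W_B(x)$ be the number of physical bosons with $x-1<n\le x$. We prove that, for universal $C$ and $x_0$,

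$$
|\langle a\rangle_x|\le \exp\Big(-\pi\sqrt{\tfrac23(D-2)\,x}+Cx^{1/3}\Big)\,W_B(x),\qquad x\ge x_0 . \tag{1.2}
$$

We do not claim that this average has vanishing growth exponent, as the formal average of [3] does. What we gain over [1–3] is that (1.1) and (1.2) concern actual states, cover irrational theories, and involve no model-dependent constant.

Sect. 2 collects the properties of the spectrum that we need, and Sect. 3 proves (1.1) and (1.2). Sect. 4 shows that the leading constant in (1.1) cannot be smaller than $3/4$, and that the absence of tachyons is needed. Sect. 5 gives numerical bounds for the lightest fermion.

## 2 The Spectrum and Its Modular Properties

We work in light-cone gauge at zero transverse momentum, and put

$$
d=D-2,\qquad \kappa=d/24,\qquad \gamma=4\pi\sqrt\kappa .
$$

A state has energies $h=L_0-c_L/24$ and $\bar h=\bar L_0-c_R/24$. Here $(c_L,c_R)=(24,12)$ for the heterotic string and $(12,12)$ for type II.

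On each supersymmetric side the states fall into four classes. The classes $\mathsf o,\mathsf v$ are the even and odd Neveu–Schwarz states, and $\mathsf s,\mathsf c$ are the Ramond states of either parity. Modular covariance of the sum over spin structures means that their traces mix under $\tau\to-1/\tau$ by the $SO(8)$ matrix

$$
\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}. \tag{2.1}
$$

We group the classes into four sectors:

| | $O$ | $B$ | $F$ | $X$ |
|---|---|---|---|---|
| heterotic | $\mathsf o$ | $\mathsf v$ | $\mathsf s$ | $\mathsf c$ |
| type II | $\mathsf{oo}+\mathsf{cc}$ | $\mathsf{vv}+\mathsf{ss}$ | $\mathsf{vs}+\mathsf{sv}$ | $\mathsf{oc}+\mathsf{co}$ |

The GSO projection keeps the spacetime bosons $B$ and fermions $F$. Their physical states are those with $h=\bar h=n$. The sector $O$ contains the worldsheet vacuum, and $T$ denotes the union of all four sectors. For any sector $Y$ define

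$$
Z_Y(w,\bar w)=\sum_{\text{states in }Y}e^{-2\pi(hw+\bar h\bar w)},
$$

where $w$ and $\bar w$ are independent variables with positive real parts. The proof of the main theorem uses only the following five properties.

**(P1) Unitarity.** All states have $h,\bar h\ge-1$, and the sums $Z_Y$ converge.

**(P2) Modular covariance.** By (2.1) and analytic continuation from $\bar w=w^*$,

$$
\begin{aligned}
(Z_B-Z_F)(w,\bar w)&=w^{d/2}\bar w^{d/2}\,(Z_B-Z_F)(1/w,1/\bar w),\\
Z_T(w,\bar w)&=2\,w^{d/2}\bar w^{d/2}\,Z_O(1/w,1/\bar w).
\end{aligned}\tag{2.2}
$$

**(P3) No physical tachyons.** In $B$ and $F$ we have $h-\bar h\in\mathbb Z$, and no state has $h=\bar h<0$. With (P1), this gives $\max(h,\bar h)\ge0$ throughout $B$ and $F$.

**(P4) Transverse bosons.** Each sector is a space of *cores* tensored with the Fock space of $d$ left-moving and $d$ right-moving bosons.

**(P5) Transverse fermions.** There are bijections $O\to B$ and $X\to F$ which change each of $h,\bar h$ by at most $1/2$. They are obtained by applying $\psi^1_{1/2}+\psi^1_{-1/2}$, or $\psi^1_0$ in a Ramond sector, on each supersymmetric side.

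Let $p(j)$ be the coefficient of $q^j$ in $\prod_{l\ge1}(1-q^l)^{-d}$, with $p(j)=0$ for $j<0$. It is nondecreasing in $j$. The Rademacher–Zuckerman expansion [8] gives

$$
p(j)=K(j)\big(1+O(e^{-c\sqrt j})\big),\qquad K(v)=2\pi\Big(\frac{\kappa}{v-\kappa}\Big)^{\nu/2}I_\nu\big(\gamma\sqrt{v-\kappa}\big), \tag{2.3}
$$

with $\nu=1+d/2$. In particular, $p(j)$ equals $e^{\gamma\sqrt j}$ up to powers of $j$. The Bessel recurrence gives, for each fixed $i$,

$$
K^{(i)}(v)/K(v)\sim\big(\gamma/(2\sqrt v)\big)^i\qquad (v\to\infty). \tag{2.4}
$$

For $Y=B,F$, let $N_Y(E)$ count the physical states with $n\le E$, and let $W_Y(x)=N_Y(x)-N_Y(x-1)$. Since $h-\bar h$ is an integer, $W_Y(x)$ also counts all states of $Y$ in the square $(x-1,x]^2$. Denoting the energies of a core by $(h_0,\bar h_0)$, we have

$$
W_Y(x)=\sum_{\text{cores in }Y}p(\lfloor x-h_0\rfloor)\,p(\lfloor x-\bar h_0\rfloor). \tag{2.5}
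$$

Thus $W_Y$ is nondecreasing.

For any sector, let $\mathcal N_Y(u,\bar u)$ count all states with $h\le u$ and $\bar h\le\bar u$. Adding level-one oscillators maps each unit square of this region injectively into the top one. Hence

$$
\mathcal N_Y(u,\bar u)\le(u+2)(\bar u+2)\;\#\{\text{states of }Y\text{ in }(u-1,u]\times(\bar u-1,\bar u]\}. \tag{2.6}
$$

Finally, put $V=Z_O(1,1)$ and $\mu(y)=\max(y,1/y)$. For real $y,\bar y>0$,

$$
Z_T(y,\bar y)\le2V\,e^{2\pi[\mu(y)+\mu(\bar y)-2]}. \tag{2.7}
$$

To see this, note that $e^{-2\pi hy}\le e^{2\pi(y-1)}e^{-2\pi h}$ for $y\ge1$, by (P1). Use this to lower any argument exceeding $1$ to $1$, then apply (2.2) and the same inequality again.

By (2.7) at $y=\bar y=\frac12$, the states with $h+\bar h>5$ contribute at most $2e^{-\pi}V<V/2$ to $V$. Using (P5) and (2.6), we find

$$
V\le 2e^{4\pi}\mathcal N_O(6,6)\le 2e^{4\pi}\mathcal N_B(7,7)\le C\,W_B(7). \tag{2.8}
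$$

The number $V$ can be arbitrarily large, for instance at large volume. All our estimates compare the spectrum with itself, so its size will not matter.

## 3 The Main Theorem

Fix an integer $L\ge2$. Throughout this section, $C$ and $c$ are positive universal constants which may depend on $L$ and may change from line to line. The energy $x$ exceeds a universal threshold. We write $P\lesssim P'$ for $P\le e^{Cx^{1/3}}P'$, and put

$$
x_\pm=x\pm2x^{2/3},\qquad W=W_B(x).
$$

We apply modular covariance to test functions of definite sign, as in the linear-functional method [9]. Like [5, 10], we treat light and heavy dual states separately. However, we never assume that the vacuum dominates the light states.

### 3.1 One-Variable Estimates

Given a measure $\lambda$ on the right half-plane, define a test function and its dual by

$$
f(h)=\int e^{-2\pi hw}\,d\lambda(w),\qquad f^*(h)=\int w^{d/2}e^{-2\pi h/w}\,d\lambda(w).
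$$

Write $\mathrm{Tr}_Y[f,\bar f]=\sum_Yf(h)\bar f(\bar h)$ for two test functions $f$ and $\bar f$. Integrating (2.2) gives

$$
\begin{aligned}
(\mathrm{Tr}_B-\mathrm{Tr}_F)[f,\bar f]&=(\mathrm{Tr}_B-\mathrm{Tr}_F)[f^*,\bar f^*],\\
\mathrm{Tr}_T[f,\bar f]=2\,\mathrm{Tr}_O[f^*,\bar f^*],&\qquad \mathrm{Tr}_T[f^*,\bar f^*]=2\,\mathrm{Tr}_O[f,\bar f].
\end{aligned}\tag{3.1}
$$

By (2.7), exchanging sums and integrals is justified whenever $(1+|w|)^{d/2}\big(e^{2\pi\mu({\rm Re}\,w)}+e^{2\pi\mu({\rm Re}\,1/w)}\big)$ is integrable against $|\lambda|$.

We use two kinds of test function. The first is the Gaussian

$$
g_u(h)=\sigma^{-1}e^{-\pi(h-u)^2/\sigma^2}=\int_{\mathbb R}e^{2\pi(u-h)w+\pi\sigma^2w^2}\,dt,\qquad w=y+it,
$$

with $u\in[x/4,2x]$ and $x^{2/3}\le\sigma^2\le Lx^{2/3}$. Neither $g_u$ nor $g_u^*$ depends on the choice of $y>0$, and $g_u^*$ is real. The integrability condition holds on the line $y=y_0:=4x^{-2/3}$, since there $1/{\rm Re}(1/w)=y_0+x^{2/3}t^2/4$.

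The second test function is independent of $x$. With $b=1+\xi^2/4$, it is

$$
r(h)=\int_{\mathbb R}e^{-\pi\xi^2-2\pi hb}\,d\xi=\frac{e^{-2\pi h}}{\sqrt{1+h/2}},\qquad r^*(h)=\int_{\mathbb R}b^{d/2}e^{-\pi\xi^2-2\pi h/b}\,d\xi .
$$

It also satisfies the integrability condition. Its dual is positive, and $1\le r^*\le C$ on $[-1,0]$.

Define the positive weights

$$
\omega_u(h)=r^*(h)\,\exp\big(4\pi\sqrt{u\,\max(-h,0)}\big),\qquad u\ge0 .
$$

We claim that there is a universal $C_1$ such that, for all $h\ge-1$,

$$
|g_u^*|\lesssim\omega_u\lesssim G_u^*,\qquad\text{where}\quad G_u=g_u+e^{C_1x^{1/3}}r . \tag{3.2}
$$

*The case $h\ge0$.* Take $y=y_0$ and substitute $t=x^{-1/3}\xi$. Then ${\rm Re}(1/w)\ge1/b$ and $|w|\le b$, while $e^{2\pi uy_0+\pi\sigma^2y_0^2}\lesssim1$. Hence $|g_u^*|\lesssim r^*=\omega_u$. For large $C_1$ this also gives $G_u^*\ge r^*$.

*The case $h=-\beta<0$, upper bound.* Take $y=\max(y_0,\sqrt{\beta/u})$. Then $uy+\beta/y\le2\sqrt{\beta u}+uy_0$ and $\sigma^2y^2\le C$. Thus $|g_u^*|\lesssim e^{4\pi\sqrt{\beta u}}$.

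*The case $h=-\beta<0$, lower bound.* Expanding $e^{2\pi\beta/w}$ gives

$$
g_u^*(-\beta)=\sum_{j\ge0}\frac{(2\pi\beta)^j}{j!}J_{j-d/2},\qquad J_\rho=\int_{\mathbb R} w^{-\rho}e^{2\pi uw+\pi\sigma^2w^2}dt .
$$

The finitely many terms with $\rho<1$ have modulus $\lesssim1$, as one sees by taking $y=y_0$. For $\rho\ge1$, the Gamma-function representation of $w^{-\rho}$ gives

$$
J_\rho=\frac{(2\pi)^\rho}{\Gamma(\rho)}\int_0^\infty v^{\rho-1}g_u(v)\,dv\ \ge\ \frac{(2\pi)^\rho u^{\rho-1}}{2\,\Gamma(\rho)} .
$$

In this range $\Gamma(j-d/2)\le j!$. Comparison with the power series of $I_0$ then yields

$$
g_u^*(-\beta)\ \ge\ c\,u^{-1-d/2}I_0(4\pi\sqrt{\beta u})-e^{Cx^{1/3}} .
$$

Since $I_0(z)\ge ce^z/\sqrt{1+z}$ and $r^*(-\beta)\ge1$, a large $C_1$ completes the proof of (3.2).

We also set $G_0=r$, so that $G_0^*=\omega_0$.

### 3.2 Two-Variable Estimates

We first control the tails. Each of $g_u$ and $G_u$, including $G_0$, is $\lesssim1$ for $h\le u+x^{2/3}$, and is $\lesssim e^{-c(h-u)}$ beyond that point. Each is therefore at most $e^{C\sqrt x}e^{-2\pi h/\sqrt x}$ everywhere, with an extra factor $e^{-cx^{2/3}}$ in the second range.

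Now apply (2.7) at $y=\bar y=x^{-1/2}$. In the trace over $T$ of any two of these functions, with centers $u$ and $\bar u$, we find

$$
\text{contribution of states with }h>u+x^{2/3}\text{ or }\bar h>\bar u+x^{2/3}\ \le\ e^{-cx^{2/3}}V . \tag{3.3}
$$

The quantity that replaces the Cardy exponential is

$$
\Omega(u,\bar u)=\sum_T\omega_u(h)\,\omega_{\bar u}(\bar h).
$$

It includes every light state with its actual multiplicity. Because $h,\bar h\ge-1$, for $u'\ge u$ and $\bar u'\ge\bar u$ we have

$$
\Omega(u',\bar u')\le e^{4\pi(\sqrt{u'}-\sqrt u+\sqrt{\bar u'}-\sqrt{\bar u})}\,\Omega(u,\bar u). \tag{3.4}
$$

For $u,\bar u\in[x/4,2x]$, equations (2.6), (3.1) and (3.2) give

$$
\mathcal N_T(u,\bar u)\lesssim\mathrm{Tr}_T[g_u,g_{\bar u}]=2\,\mathrm{Tr}_O[g_u^*,g_{\bar u}^*]\lesssim\Omega(u,\bar u). \tag{3.5}
$$

In the other direction we may also allow $u$ or $\bar u$ to be zero. By (3.2), (3.1) and (3.3), followed by (P5) and (2.8),

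$$
\begin{aligned}
\Omega(u,\bar u)&\lesssim\mathrm{Tr}_T[G_u^*,G_{\bar u}^*]=2\,\mathrm{Tr}_O[G_u,G_{\bar u}]\\
&\lesssim\mathcal N_O(u+x^{2/3},\bar u+x^{2/3})+V\\
&\lesssim\mathcal N_B(u+2x^{2/3},\bar u+2x^{2/3}).
\end{aligned}\tag{3.6}
$$

In particular, $\Omega(x_-,x_-)\lesssim\mathcal N_B(x,x)\lesssim W$. Combining this with (3.4) and (3.5), and using $\kappa\le1/3$, we obtain the growth bound

$$
\mathcal N_T(x_++\kappa x,\,x_+)\lesssim e^{2\pi\kappa\sqrt x}\,W . \tag{3.7}
$$

The same bound holds with the two arguments interchanged.

We now use the absence of tachyons. By (P3), every state of $B$ or $F$ has $\omega_x(h)=\omega_0(h)$ or $\omega_x(\bar h)=\omega_0(\bar h)$. The first line of (3.1) therefore gives

$$
\big|(\mathrm{Tr}_B-\mathrm{Tr}_F)[g_x,g_x]\big|\lesssim\Omega(x,0)+\Omega(0,x),
$$

where the two Gaussians may have different widths. By (3.4) and (3.6),

$$
\Omega(x,0)\lesssim\Omega(x_-,0)\lesssim\mathcal N_B(x,2x^{2/3}).
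$$

Take the states counted on the right and remove their right-moving transverse boson oscillators. These have total level at most $2x^{2/3}+1$, so the removal is at most $e^{Cx^{1/3}}$-to-one. Dress each resulting state with any of the $p(\lfloor x_-\rfloor)$ right-moving oscillator states of level $\lfloor x_-\rfloor$. This produces distinct states counted by $\mathcal N_B(x,x)$.

Hence $\Omega(x,0)\lesssim e^{-\gamma\sqrt x}W$. The same argument applies to $\Omega(0,x)$, and we conclude that

$$
\big|(\mathrm{Tr}_B-\mathrm{Tr}_F)[g_x,g_x]\big|\lesssim e^{-\gamma\sqrt x}\,W . \tag{3.8}
$$

For $\sigma=x^{1/3}$ this is (1.2).

### 3.3 From Averages to Unit Windows

The Gaussians in (3.8) have width of order $x^{1/3}$, whereas (1.1) requires a resolution of one level. We bridge this gap by showing that almost all states carry many transverse oscillators, whose degeneracy is known precisely from (2.3).

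Call a core, and any state built on it, *regular* if $h_0,\bar h_0\le(1-\kappa/32)x$. We claim that

$$
\#\{\text{irregular states with }h,\bar h\le x_+\}\lesssim e^{-\pi\kappa\sqrt x}\,W . \tag{3.9}
$$

Suppose that $h_0>(1-\kappa/32)x$; the other case is symmetric. The left-moving oscillator level is then at most $\kappa x/16$. The number of oscillator states up to this level is $\lesssim e^{\pi\kappa\sqrt x}$.

Remove these oscillators and replace them by any of the $p(\lfloor\kappa x\rfloor)\gtrsim e^{4\pi\kappa\sqrt x}$ oscillator states of level $\lfloor\kappa x\rfloor$. The new states are counted in (3.7). The number of original states is thus $\lesssim e^{(1-4+2)\pi\kappa\sqrt x}W$, which proves (3.9).

Next we combine Gaussians so that their low moments cancel. Let $g^{(l)}_x$ have $\sigma^2=l\,x^{2/3}$, and put

$$
\phi=\sum_{l=1}^L(-1)^{l-1}\binom Ll\,g_x^{(l)} .
$$

As a function of $h-x$, this has Fourier transform $1-(1-e^{-\pi x^{2/3}t^2})^L$. It therefore has integral $1$, and its moments of orders $1,\dots,2L-1$ vanish.

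For a regular core, $v=x-h_0$ lies in $[\kappa x/32,\,x+1]$. We claim that

$$
\sum_jp(j)\,\phi(h_0+j)=K(v)\big(1+O(x^{-L/3})\big). \tag{3.10}
$$

Indeed, for $|j-v|\le\sqrt x$, equations (2.3) and (2.4) give

$$
\frac{p(j)}{K(v)}=1+\sum_{i=1}^{2L-1}k_i\,(j-v)^i+O\big(x^{-L}(j-v)^{2L}\big)+O(e^{-c\sqrt x}),\qquad k_i=O(x^{-i/2}).
$$

For all $j$ we have $p(j)/K(v)\le Ce^{C|j-v|/\sqrt x}$. The range $|j-v|>\sqrt x$ therefore contributes $O(e^{-cx^{1/3}})$, both to the true ratio and to its Taylor polynomial.

By Poisson summation, the moments of $\phi$ summed over $j\in\mathbb Z$ equal the corresponding integrals up to $O(e^{-cx^{2/3}})$. The polynomial thus contributes $1$, up to an exponentially small error. The Taylor remainder contributes $O(x^{-L}x^{2L/3})$. This proves (3.10).

For $Y=B,F$, define

$$
\rho_Y=\sum_{\text{regular cores in }Y}K(x-h_0)\,K(x-\bar h_0).
$$

We apply (3.10) on both sides of each regular core. The irregular states are bounded by (3.9), (3.3) and (2.8). The result is

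$$
\mathrm{Tr}_Y[\phi,\phi]=\rho_Y\big(1+O(x^{-L/3})\big)+O(e^{-c\sqrt x}W). \tag{3.11}
$$

The same quantities $\rho_Y$ control the unit windows. In (2.5), use $\lfloor v\rfloor\le v$ for an upper bound and $\lfloor v+1+\epsilon\rfloor\ge v+\epsilon$ for a lower bound. Together with (2.3), (2.4) and (3.9), this gives, for $0\le\epsilon\le1$,

$$
\begin{aligned}
W_Y(x)&\le\rho_Y\,(1+Ce^{-c\sqrt x})+Ce^{-c\sqrt x}W,\\
W_Y(x+1+\epsilon)&\ge\rho_Y\,(1+c\,\epsilon/\sqrt x)\,(1-Ce^{-c\sqrt x}).
\end{aligned}\tag{3.12}
$$

The first line with $Y=B$ shows that $W\le2\rho_B$. Applying (3.8) to each of the $L^2$ terms of $[\phi,\phi]$ and using (3.11), we then find

$$
\rho_F=\rho_B\big(1+O(x^{-L/3})\big).
$$

Now choose $\epsilon(x)=C_2\,x^{1/2-L/3}$, with $C_2$ a large universal constant. Writing $Y'$ for the sector opposite to $Y$, equation (3.12) becomes

$$
(1+x^{-L/3})\,W_Y(x)\ \le\ W_{Y'}\big(x+1+\epsilon(x)\big). \tag{3.13}
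$$

Thus, above a universal threshold, the bosons in any unit window are outnumbered by the fermions in a window displaced by just over one level. The same holds with bosons and fermions interchanged.

### 3.4 The Pairing

Let $E$ exceed twice this threshold. Sum (3.13) over $x=E,E-1,\dots$, keeping $x\ge E/2$. Since $\epsilon(x)\le\epsilon(E/2)$ and $W_{Y'}$ is nondecreasing,

$$
N_Y(E)-N_Y(E/2)+E^{-L/3}W_Y(E)\le N_{Y'}\big(E+1+\epsilon(E/2)\big).
$$

By (2.3), $p(\lfloor v+E/2\rfloor)\ge e^{c\sqrt E}p(\lfloor v\rfloor)$ for $0\le v\le E/2+1$. Equation (2.5) then gives

$$
N_Y(E/2)\le(E/2+1)\,W_Y(E/2)\le(E/2+1)\,e^{-c\sqrt E}\,W_Y(E).
$$

For $E$ above a universal $E_0$, this is at most $E^{-L/3}W_Y(E)$. Taking $L\ge3A+3/2$, we obtain

$$
N_Y(E)\le N_{Y'}\big(E+\delta(E)\big),\qquad \delta(E)=1+C_A(1+E)^{-A}, \tag{3.14}
$$

for all $E\ge E_0$. We may choose $E_0$ so that $\delta(E_0)\le2$.

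For $0\le E\le E_0$ we have $N_Y(E)\le N_Y(E_0)\le N_{Y'}(E_0+2)$. Because $E_0$ is universal, enlarging $C_A$ extends (3.14) to every $E\ge0$.

There are infinitely many physical bosons, by (2.5) and (2.8). By (3.14) there are infinitely many fermions as well. Setting $E=n_i^Y$ in (3.14) gives $N_{Y'}\big(n_i^Y+\delta(n_i^Y)\big)\ge i$, that is,

$$
n_i^{Y'}\le n_i^Y+\delta(n_i^Y).
$$

This holds for both $Y=B$ and $Y=F$, and (1.1) follows. ∎

## 4 Two Examples

### 4.1 A Vacuum with Splitting at Least 3/4

Consider the following four-dimensional heterotic model of covariant-lattice type [11]. The left-movers live on $\Lambda=(E_7\oplus E_7)^+\oplus E_8$, an odd unimodular lattice of rank $22$ with no vectors of norm $1$. The internal right-movers are $18$ free fermions in the adjoint of $SU(2)^6$.

Let $\Theta$ be the theta series of $\Lambda$. Let $\Theta_{\rm sh}$ be that of its shadow, the set of halves of characteristic vectors. The Neveu–Schwarz and Ramond traces are

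$$
\frac{\Theta}{\eta^{24}}\,\overline{\Big(\frac{\vartheta_3^{10}}{\eta^{12}}\Big)}\qquad\text{and}\qquad\frac{\Theta_{\rm sh}}{\eta^{24}}\,\overline{\Big(\frac{\vartheta_2^{10}}{\eta^{12}}\Big)} .
$$

A physical tachyon would have $n=-1/2$ and would require a vector of norm $1$, so there is none. The bosons lie at $n\in\frac12\mathbb Z$. Characteristic vectors have norm $22$ modulo $8$, so the fermions lie at $n\in\frac34+\mathbb Z$.

On each side, the Neveu–Schwarz and Ramond factors have weight $-1$ and the same leading behavior as $\tau\to0$. The Neveu–Schwarz coefficients are spaced half as far apart, so their leading Rademacher term is half as large. The GSO projection keeps all level-matched Neveu–Schwarz states and half of the Ramond states.

Up to relative errors $O(e^{-c\sqrt n})$, an occupied bosonic level therefore contains $\frac14\Phi(n)$ states and an occupied fermionic level contains $\frac12\Phi(n)$, where

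$$
\Phi(n)\propto n^{-2}\,I_2(4\pi\sqrt n)\,I_2(4\pi\sqrt{n/2}).
$$

Since $\Phi''/\Phi$ is asymptotic to a positive multiple of $1/n$, for large integers $j$ we have

$$
W_B(j)-W_F(j)\sim\tfrac14\big[\Phi(j)+\Phi(j-\tfrac12)-2\Phi(j-\tfrac14)\big]\sim\tfrac1{64}\Phi''(j).
$$

Hence $N_B(j)-N_F(j)\to+\infty$ along the integers.

Under any bijection, then, for every large $j$ some boson with $n\le j$ has a partner with $n>j$. That partner has $n\ge j+\frac34$. Infinitely many pairs are thus split by at least $3/4$, and the best possible leading constant in (1.1) lies in $[3/4,1]$.

### 4.2 Vacua with Tachyons

Now take the type II string on a circle of radius $R$, with antiperiodic spacetime fermions [12]. This has a tachyon for $R^2<2\alpha'$, and satisfies all our other hypotheses for every $R$.

All fermions carry half-integer Kaluza–Klein momentum, so they obey

$$
M^2\ge\frac1{4R^2}-\frac2{\alpha'} .
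$$

As $R\to0$ they become arbitrarily heavy, while the graviton stays massless. No universal pairing exists in this family, so the absence of tachyons cannot be dropped from the main theorem.

## 5 The Lightest Fermion

The graviton is massless, so (1.1) bounds the lowest fermionic level $n_F=n_1^F$ universally. For this first pair, a comparison of two temperatures in the spirit of [10] gives explicit numbers.

Adding oscillators to any state of $F$ produces a physical fermion at level $\max(h,\bar h)$. Every state of $F$ therefore has $\max(h,\bar h)\ge n_F$. It follows that, for $0<y'<y$,

$$
Z_F(y,y)\le e^{-2\pi n_F(y-y')}\big[Z_F(y',y)+Z_F(y,y')\big]. \tag{5.1}
$$

**Heterotic strings.** Put $Z_\pm=Z_O\pm Z_B$. The transverse zero mode gives $Z_X=Z_F$, so (2.1) implies

$$
2Z_F(w,\bar w)=w^{d/2}\bar w^{d/2}Z_-(1/w,1/\bar w).
$$

States of $O$ have half-integer $h-\bar h$, so $Z_-(1+i,1-i)=-Z_+(1,1)$. Hence

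$$
Z_+(1,1)\le2^{d/2}\cdot2Z_F(\tfrac12,\tfrac12).
$$

On the other hand, $h\ge-1$ and $\bar h\ge-\frac12$ give, for $y,\bar y\le1$,

$$
2Z_F(y,\bar y)\le(y\bar y)^{d/2}\,e^{2\pi(1/y-1)+\pi(1/\bar y-1)}\,Z_+(1,1).
$$

Inserting both bounds into (5.1) with $y=\frac12$ and $y'=\frac3{10}$, we find

$$
e^{2\pi n_F/5}\le(0.3)^{d/2}\big(e^{17\pi/3}+e^{13\pi/3}\big)<e^{17\pi/3}.
$$

Thus $n_F<85/6$.

**Type II strings.** Here $h,\bar h\ge-\frac12$, so (P3) implies $h+\bar h\ge0$ in $B$. For $y<1$, equation (2.2) gives

$$
(Z_B-Z_F)(y,y)\le y^dZ_B(1/y,1/y)\le y\,Z_B(y,y).
$$

At $y=\frac9{10}$ this says that $Z_B\le10Z_F$. By (P5),

$$
Z_T(y,y)\le11\,(1+e^{9\pi/5})\,Z_F(y,y).
$$

The second line of (2.2) bounds both $Z_F(y',y)$ and $Z_F(y,y')$ by $e^{\pi(1/y'-1/y)}Z_T(y,y)$. With $y'=\frac3{10}$, equation (5.1) becomes

$$
e^{6\pi n_F/5}\le22\,(1+e^{9\pi/5})\,e^{20\pi/9}.
$$

Thus $n_F<4.2$.

Every tachyon-free vacuum therefore contains a fermion with

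$$
\alpha'M^2<57\quad\text{(heterotic)},\qquad\qquad\alpha'M^2<17\quad\text{(type II)} .
$$

We have not tried to optimize these numbers.

## 6 Concluding Remarks

The cancellation found in [1] can be strengthened to a statement about individual states. In a tachyon-free heterotic or type II vacuum, supersymmetry breaking can move the partner of a state by only a bounded amount in $\alpha'M^2$. One bound serves for every level and every compactification.

Several questions remain. The constants $C_A$ are effective, but we have not evaluated them, and those produced by our proof are presumably far from optimal. The best asymptotic splitting lies between $3/\alpha'$ and $4/\alpha'$, and we have not determined it. The map $Q$ is defined by counting tree-level states, and we do not claim that it preserves charges or acts simply on interactions. Finally, open and unoriented strings, for which sector averages were studied in [2, 13], lie outside our hypotheses.
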